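\documentclass[12pt]{amsart}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\BP}{\mathcal W^k}
\newcommand{\SBP}{\mathcal W_k}
\newcommand{\Sg}{\mathcal S}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\NO}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{Saturated ideals and the realization of $L_k(\mathfrak{sl}_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{ACG}, Adamovi\'c, Creutzig and Genra map the affine vertex algebra $V^k(\mathfrak{sl}_3)$ to $\SBP\otimes\Sg\otimes\Pi(0)$, the tensor product of the simple Bershadsky--Polyakov algebra, a $\beta\gamma$ system and a half-lattice vertex algebra. Their main theorem says that the image is simple exactly when $k\notin\Z_{\ge0}$.

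We give a short proof, valid at every level including the critical one. It rests on the identity $\NO{\ee^c\ee^{-c}}=\vac$, which shows that the saturation of an ideal of the image with respect to $e_\theta(-1)$ is an ideal of the whole tensor product.
\end{abstract}

\section{Introduction}

A simple affine vertex algebra $L_k(\g)$ is defined as a quotient of the universal one, $V^k(\g)$, by an ideal that is usually hard to describe. It is therefore useful to find $L_k(\g)$ inside a vertex algebra whose modules are understood. Inverse quantum Hamiltonian reduction provides such embeddings. It comes in two steps: one writes down a homomorphism out of $V^k(\g)$, and one proves that its image is simple. This paper simplifies the second step.

We first recall the case $\g=\mathfrak{sl}_2$. Here the homomorphism goes back to Semikhatov \cite{Se}. Adamovi\'c \cite{A} showed that for $k\notin\Z_{\ge0}$ it embeds $L_k(\mathfrak{sl}_2)$ in the tensor product of a simple Virasoro algebra with the half-lattice algebra $\Pi(0)$, and he used this to construct relaxed and logarithmic modules.

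\subsection{Free field realizations and simple quotients}

For $\g=\mathfrak{sl}_3$, Adamovi\'c, Creutzig and Genra \cite{ACG} define a homomorphism
\[
\Phi\colon V^k(\mathfrak{sl}_3)\longrightarrow \SBP\otimes\Sg\otimes\Pi(0)
\]
that sends the highest root vector $e_3$ to $\ee^c$. They prove that the image is simple if and only if $k\notin\Z_{\ge0}$ \cite[Theorem 5.2]{ACG}. The hard part is to show that a non-zero ideal of the image contains a power of $\ee^c$. To do so they bosonize $\Sg$, compute the action of a solvable current algebra on a basis indexed by four partitions, and then treat four cases, one for each generator of $\SBP$. Related theorems for the Bershadsky--Polyakov algebra \cite{AKR}, for subregular $\mathcal W$-algebras \cite{Fe1} and for $\mathfrak{sl}_{2|1}$ \cite{CFGR} are obtained from a study of relaxed modules and their almost-irreducibility.

We keep the goal of finding a power of $\ee^c$ in the ideal, and reach it by the argument one would use for a ring of fractions:
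\begin{enumerate}
\item The target of $\Phi$ is simple, and it is generated by the image and the single vector $\ee^{-c}$ (Lemmas \ref{lem:simple} and \ref{lem:gen}).
\item If $I$ is an ideal of the image, the vectors that are sent into $I$ by a power of $e_3(-1)$ form an ideal of the target (Proposition \ref{prop:sat}).
\item For $I\neq0$ this ideal contains $\vac$, so that $e_3(-1)^N\vac\in I$ for some $N$. An $\mathfrak{sl}_2$ computation finishes the proof (Theorem \ref{main}).
\end{enumerate}
No mode of $\SBP$ is ever computed, and the image of the lowest root vector is not needed. No lemma of \cite{ACG} is used.

The idea of localizing is not new. The first step in the proof of Proposition \ref{prop:sat} is the usual Ore argument for a locally $\ad$-nilpotent element, as in Mathieu \cite{Ma}. Localization of vertex algebras was introduced in \cite{MSV,Bo}, and Butson and Nair \cite{BN} approach inverse reduction through sheaves of vertex algebras. The closest work is that of Arakawa, Dai and Song \cite[Section 3]{ADS}, who localize a module by inverting $(-1)$-st modes, build the inverse field as a geometric series, and show that the saturation of zero is a submodule. Arakawa and Dai \cite[Section 2]{AD} apply this to a root current of $L_{-9/4}(\mathfrak{sl}_3)$. They combine it with a decomposition theorem of Juillard \cite{Ju}, which we cite only as it is quoted there. The point of the present proof is that no localized vertex algebra has to be constructed or identified. The target already contains $\ee^{-c}$, and the one identity \eqref{eq:key} controls its modes.

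\subsection{Outlook}

The argument uses very little about $\mathfrak{sl}_3$; see Remark \ref{rem:general}. It may therefore help with the question, raised in \cite{Fe2}, of when the inverse reductions between hook-type $\mathcal W$-algebras pass to simple quotients.

\subsection{Organization}

Section \ref{sec:real} fixes notation and recalls $\Phi$. Section \ref{sec:ideals} compares the ideals of its image and its target, and Section \ref{sec:main} deduces the theorem. The map $\Phi$ is part of the statement of the theorem, but for completeness Appendix \ref{app} also checks that it exists.

\section{The realization of $V^k(\mathfrak{sl}_3)$}\label{sec:real}

Let $k\in\C$ and $\g=\mathfrak{sl}_3$. We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and $\NO{ab}=a_{(-1)}b$, and for currents also $a(n)=a_{(n)}$. An \emph{ideal} is a subspace stable under all modes and under the translation operator $\partial$. In terms of matrix units, put
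\[
e_1=e_{12},\quad e_2=e_{23},\quad e_3=e_{13},\quad
f_1=e_{21},\quad f_2=e_{32},\quad f_3=e_{31},\quad h_i=[e_i,f_i].
\]

The Bershadsky--Polyakov algebra $\BP$ is strongly generated by $J,G^+,G^-$ and $T$, where $T=(k+3)L^{\mathrm{BP}}$ if $k\neq-3$ and $T$ is central if $k=-3$. At every level
\[
G^+_{(0)}G^-=3\NO{JJ}+\tfrac{3(k+1)}2\partial J-T,
\]
so $J,G^+,G^-$ generate $\BP$ as a vertex algebra. Let $\SBP$ be a simple quotient of $\BP$. It is unique if $k\ne-3$; for $k=-3$ see Remark \ref{rem:crit}.

Let $\Sg$ be the $\beta\gamma$ vertex algebra, with $\beta(z)\gamma(w)\sim(z-w)^{-1}$. The half-lattice vertex algebra \cite{BDT} is
\[
\Pi(0)=\C[c(-n),d(-n)\mid n\ge1]\otimes\C[\ee^{c},\ee^{-c}].
\]
Here $c(z)d(w)\sim2(z-w)^{-2}$, $c(z)c(w)\sim0\sim d(z)d(w)$, $d(0)\ee^{mc}=2m\ee^{mc}$, and
\begin{equation}\label{eq:vo}
Y(\ee^{mc},z)=\ee^{mc}\exp\Bigl(m\sum_{n>0}\frac{c(-n)}nz^n\Bigr)\exp\Bigl(-m\sum_{n>0}\frac{c(n)}nz^{-n}\Bigr).
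\end{equation}
In particular $(\ee^{mc})_{(-1)}\ee^{nc}=\ee^{(m+n)c}$ and $(\ee^c)_{(-2)}\ee^{-c}=c$.

Set $A=\SBP\otimes\Sg\otimes\Pi(0)$. The homomorphism $\Phi\colon V^k(\g)\to A$ of \cite{ACG} is determined by
\begin{equation}\label{eq:Phi}
\begin{aligned}
e_1&\mapsto-\gamma\ee^c,\qquad e_2\mapsto\beta,\qquad e_3\mapsto\ee^c,\\
h_1&\mapsto-2J+\NO{\gamma\beta}-\tfrac{2k+9}6c+\tfrac12d,\\
h_2&\mapsto J-2\NO{\gamma\beta}+\tfrac{4k+9}6c+\tfrac12d,\\
f_1&\mapsto G^+-\bigl(2J+\tfrac{8k+9}6c-\tfrac12d\bigr)_{(-1)}\beta\ee^{-c}+(k+1)(\partial\beta)\ee^{-c},\\
f_2&\mapsto G^-\ee^{-c}+\bigl(J+\tfrac{4k+9}6c+\tfrac12d\bigr)\gamma-\NO{\gamma^2\beta}+k\partial\gamma.
\end{aligned}
\end{equation}
We denote its image by $\widetilde L_k(\g)$, and let $\widehat\g$ act on $A$ through $\Phi$.

\section{The vertex algebra $\SBP\otimes\Sg\otimes\Pi(0)$ and its ideals}\label{sec:ideals}

\subsection{Simplicity and generators}

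The first lemma is standard.

\begin{lemma}\label{lem:simple}
The vertex algebra $A$ is simple.
\end{lemma}

\begin{proof}
The space $A$ is the tensor product of $\SBP\otimes\C[\ee^{\pm c}]$ with a polynomial ring in the negative modes of $\beta,\gamma,c,d$, and every partial derivative of this ring is a multiple of a mode. Hence a non-zero ideal $K$ meets $\SBP\otimes\C[\ee^{\pm c}]$ non-trivially. Decomposing under $d(0)$ gives a non-zero vector $w\otimes\ee^{mc}\in K$, and applying $(\ee^{-mc})_{(-1)}$ gives $w\in K$. So $K\cap\SBP$ is a non-zero ideal of $\SBP$, and it contains $\vac$.
\end{proof}

\begin{lemma}\label{lem:gen}
The vertex algebra $A$ is generated by $\widetilde L_k(\g)$ and $\ee^{-c}$.
\end{lemma}

\begin{proof}
The subalgebra that they generate contains $\ee^{\pm c}$, $\beta$, $c=(\ee^c)_{(-2)}\ee^{-c}$ and $\gamma=-(\ee^{-c})_{(-1)}\Phi(e_1)$. By \eqref{eq:Phi}, the images of $h_1+2h_2$, $h_2$, $f_1$, $f_2$ then supply, in this order, $d$, $J$, $G^+$ and $G^-\ee^{-c}$. Finally $G^-=(\ee^c)_{(-1)}(G^-\ee^{-c})$.
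\end{proof}

\subsection{Saturation}

Put $e=\ee^c$, $u=\ee^{-c}$ and $E=e_{(-1)}=e_3(-1)$. Give $c(-n)$ and $d(-n)$ degree $n$, and give $\SBP\otimes\Sg\otimes\C[\ee^{\pm c}]$ degree $0$. The degree of a non-zero vector of $A$ is the largest degree of its components, a non-negative integer. By \eqref{eq:vo} the mode $e_{(j)}$ is homogeneous of degree $-j-1$, so it lowers the degree when $j\ge0$.

\begin{proposition}\label{prop:sat}
Let $I$ be an ideal of $\widetilde L_k(\g)$. Then
\[
\widehat I=\{a\in A\mid E^Na\in I\text{ for some }N\ge0\}
\]
is an ideal of $A$.
\end{proposition}

\begin{proof}
Since $EI\subset I$, the set $\widehat I$ is a subspace. By definition, $Ea\in\widehat I$ implies $a\in\widehat I$.

\emph{Stability under $\widehat\g$ and $\partial$.} Let $X$ be $\partial$ or a mode $x(n)$ with $x\in\g$. We have $(\ad E)^3X=0$, because $(\ad e_3)^3=0$ on $\g$ and $[\partial,E]=e_3(-2)$. Hence
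\[
E^{N+2}X=\Bigl(XE^2+(N+2)[E,X]E+\tbinom{N+2}2[E,[E,X]]\Bigr)E^N.
\]
The operator in parentheses preserves $I$, so $X\widehat I\subset\widehat I$.

\emph{Stability under the modes of $u$.} Since $e_{(-1)}u=\vac$, the formula for the modes of a normally ordered product gives
\begin{equation}\label{eq:key}
Eu_{(n)}a=\delta_{n,-1}a-\sum_{j\ge1}e_{(-1-j)}u_{(n+j)}a-\sum_{j\ge0}u_{(n-1-j)}e_{(j)}a
\end{equation}
for all $a\in A$, with finite sums. Suppose that $u_{(n)}a\notin\widehat I$ for some $a\in\widehat I$ and $n\in\Z$. Choose $a$ of least degree, and then $n$ as large as possible. We already know that the modes of $e$ preserve $\widehat I$. So the first sum in \eqref{eq:key} lies in $\widehat I$ by the choice of $n$, and the second by the choice of $a$. Thus $Eu_{(n)}a\in\widehat I$, and so $u_{(n)}a\in\widehat I$. This is a contradiction.

The vectors all of whose modes preserve $\widehat I$ form a vertex subalgebra of $A$. It contains $\Phi(\g)$ and $u$, so it equals $A$ by Lemma \ref{lem:gen}.
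\end{proof}

\section{The realization of $L_k(\mathfrak{sl}_3)$}\label{sec:main}

\begin{theorem}[{\cite[Theorem 5.2]{ACG}}]\label{main}
The vertex algebra $\widetilde L_k(\g)$ is simple if and only if $k\notin\Z_{\ge0}$. At these levels $\Phi$ induces an embedding
\[
L_k(\mathfrak{sl}_3)\hookrightarrow\SBP\otimes\Sg\otimes\Pi(0),
\]
where for $k=-3$ both simple quotients are taken to be the graded ones.
\end{theorem}

\begin{proof}
From $[f_3(1),e_3(-1)]=k-h_3(0)$ we get, already in $V^k(\g)$,
\begin{equation}\label{eq:sl2}
f_3(1)\,e_3(-1)^N\vac=N(k-N+1)\,e_3(-1)^{N-1}\vac .
\end{equation}

Let $k\notin\Z_{\ge0}$ and let $I$ be a non-zero ideal of $\widetilde L_k(\g)$. As $\widehat I\supset I$, Proposition \ref{prop:sat} and Lemma \ref{lem:simple} give $\widehat I=A$. So $e_3(-1)^N\vac\in I$ for some $N$. The coefficient in \eqref{eq:sl2} is non-zero for every $N\ge1$, hence $\vac\in I$. Therefore $\widetilde L_k(\g)$ is simple. For $k\neq-3$ it is $L_k(\g)$, because $V^k(\g)$ has a unique maximal ideal. For $k=-3$ this identification is made in Remark \ref{rem:crit}.

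Let $k\in\Z_{\ge0}$. The vector $s=e_3(-1)^{k+1}\vac\in V^k(\g)$ is killed by $e_1(0)$ and $e_2(0)$, and also by $f_3(1)$ in view of \eqref{eq:sl2}. It is thus a singular vector of positive weight, and lies in the unique maximal ideal. But $\Phi(s)=\ee^{(k+1)c}\ne0$. So $\ker\Phi$ is not maximal, and $\widetilde L_k(\g)$ is not simple.
\end{proof}

\begin{remark}\label{rem:crit}
At $k=-3$ the proof shows that $\widetilde L_k(\g)$ is simple for \emph{every} simple quotient $\SBP$. Give $J,G^+$ weight $1$ and $G^-,T$ weight $2$, and let $\SBP$ be the quotient by the maximal proper graded ideal. This quotient is simple. Indeed, the top components of the elements of a non-zero ideal span a non-zero graded ideal, so one of them is $\vac$; as weights are non-negative, the ideal itself contains $\vac$. Now give $\beta,c,d$ weight $1$, $\gamma$ weight $0$ and $\ee^{mc}$ weight $m$. Then $\Phi$ preserves weights by \eqref{eq:Phi}. Its kernel is therefore graded as well as maximal, and its image is $L_{-3}(\g)$.
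\end{remark}

The same argument gives a little more.

\begin{corollary}
For every $k$, each vector of $A$ is sent into $\widetilde L_k(\g)$ by a power of $e_3(-1)$. For $k\in\Z_{\ge0}$, every non-zero ideal of $\widetilde L_k(\g)$ contains $\ee^{(k+1)c}$.
\end{corollary}

\begin{proof}
For the first claim, apply Proposition \ref{prop:sat} to $I=\widetilde L_k(\g)$. For the second, a non-zero ideal contains $e_3(-1)^N\vac$ for some $N\ge k+1$, and \eqref{eq:sl2} lowers $N$ to $k+1$.
\end{proof}

\begin{remark}\label{rem:general}
Proposition \ref{prop:sat} holds for ideals of $B$ whenever $B\subset A$ are vertex algebras and $e\in B$, $u\in A$ satisfy the following conditions:
\begin{itemize}
\item $e_{(-1)}u=\vac$, and $A$ is generated by $B$ and $u$;
\item the vector space $A$ has a $\Z_{\ge0}$-grading for which each $e_{(j)}$, $j\ge0$, lowers the degree.
\end{itemize}
Only the nilpotency of $\ad E$ needs a new reason. For $b\in B$, the operator $(\ad E)^mb_{(n)}$ is a combination of modes of the vectors $e_{(j_1)}\cdots e_{(j_m)}b$ with all $j_i\ge0$, and these vanish for $m>\deg b$. Since $[\partial,E]=(\partial e)_{(-1)}$, this covers $\partial$ too.
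\end{remark}

\appendix
\section{Verification of the formulas for $\Phi$}\label{app}

We carry out the change of variables by which \cite[Section 2]{ACG} obtains \eqref{eq:Phi}. Let $(\beta_i,\gamma_i)$, $i=1,2,3$, be commuting $\beta\gamma$ pairs. Let $\pi$ be the Heisenberg vertex algebra with $\alpha_i(z)\alpha_j(w)\sim(k+3)a_{ij}(z-w)^{-2}$, where $(a_{ij})$ is the Cartan matrix of $\g$. We use two known realizations, both valid for all $k$.

The first is the Wakimoto homomorphism $V^k(\g)\to\Sg^{\otimes3}\otimes\pi$ \cite[Theorem 5.1]{Fr}:
\begin{align*}
e_1&\mapsto\beta_1-\gamma_2\beta_3,\qquad e_2\mapsto\beta_2,\qquad e_3\mapsto\beta_3,\\
h_1&\mapsto-2\NO{\gamma_1\beta_1}+\NO{\gamma_2\beta_2}-\NO{\gamma_3\beta_3}+\alpha_1,\\
h_2&\mapsto\NO{\gamma_1\beta_1}-2\NO{\gamma_2\beta_2}-\NO{\gamma_3\beta_3}+\alpha_2,\\
f_1&\mapsto-\NO{\gamma_1^2\beta_1}-\gamma_3\beta_2+\alpha_1\gamma_1+(k+1)\partial\gamma_1,\\
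f_2&\mapsto(\gamma_2)_{(-1)}\bigl(\NO{\gamma_1\beta_1}-\NO{\gamma_2\beta_2}-\NO{\gamma_3\beta_3}+\alpha_2\bigr)+\gamma_3\beta_1+k\partial\gamma_2.
\end{align*}
The second is the embedding of $\BP$ in the tensor product of copies $\widetilde\Sg$, $\widetilde\pi$ of $\Sg$, $\pi$ \cite{FS,Ge}:
\begin{align*}
J&=\tfrac13(\tilde\alpha_2-\tilde\alpha_1)+\NO{\tilde\gamma\tilde\beta},\\
G^+&=\tilde\alpha_1\tilde\gamma-\NO{\tilde\gamma^2\tilde\beta}+(k+1)\partial\tilde\gamma,\qquad
G^-=\tilde\alpha_2\tilde\beta+\NO{\tilde\gamma\tilde\beta^2}+(k+1)\partial\tilde\beta.
\end{align*}

In $\widetilde\Sg\otimes\widetilde\pi\otimes\Sg\otimes\Pi(0)$ put
\begin{gather*}
p=\beta\ee^{-c},\qquad q=\tilde\beta\ee^{-c},\qquad r=\tilde\beta\beta\ee^{-c},\qquad
\omega=\tfrac13(\tilde\alpha_1+2\tilde\alpha_2),\\
\xi=\tfrac12d-\tfrac{2k+3}6c+r-\omega,\qquad \nu=\tfrac12d+\tfrac{4k+9}6c,
\end{gather*}
and substitute
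\begin{gather*}
\beta_1=\tilde\beta,\quad\gamma_1=\tilde\gamma+p,\qquad
\beta_2=\beta,\quad\gamma_2=\gamma+q,\qquad
\beta_3=\ee^c,\quad\gamma_3=-\xi_{(-1)}\ee^{-c},\\
\alpha_1=\tilde\alpha_1,\qquad\alpha_2=\tilde\alpha_2+(k+3)c.
\end{gather*}
The fields $\beta_i,\gamma_i,\alpha_i$ with $i=1,2$ have the required operator products, and commute with $\ee^{\pm c}$ and $\xi$. Indeed, the two contractions in each of $\gamma_1(z)\gamma_2(w)$, $\xi(z)\gamma_1(w)$, $\xi(z)\gamma_2(w)$ and $\xi(z)\alpha_2(w)$ cancel, and the remaining products are immediate. Moreover
\[
\xi(z)\xi(w)\sim\frac{-\frac{2k+3}3+\frac{2(k+3)}3}{(z-w)^2}=\frac1{(z-w)^2},\qquad
\xi(z)\ee^{\pm c}(w)\sim\frac{\pm\ee^{\pm c}(w)}{z-w}.
\]
So $(\beta_3,\gamma_3)$ is the usual bosonized $\beta\gamma$ pair \cite{FMS}, and the substitution is a homomorphism on $\Sg^{\otimes3}\otimes\pi$. It remains to compute the images of the currents.

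We have
\[
\NO{\gamma_1\beta_1}=\NO{\tilde\gamma\tilde\beta}+r,\qquad
\NO{\gamma_2\beta_2}=\NO{\gamma\beta}+r,\qquad
\NO{\gamma_3\beta_3}=c-\xi,
\]
and the formulas \eqref{eq:Phi} for $e_1,e_2,e_3,h_1,h_2$ follow at once. The image of $f_1$ is
\[
G^+-2\NO{\tilde\gamma\tilde\beta}\,p-\tilde\beta p^2+\xi_{(-1)}p+\tilde\alpha_1p+(k+1)\partial p .
\]
This agrees with \eqref{eq:Phi}, because $r_{(-1)}p=\tilde\beta p^2$, $\tilde\alpha_1-\omega-2\NO{\tilde\gamma\tilde\beta}=-2J$ and $\partial p=(\partial\beta)\ee^{-c}-c_{(-1)}p$. The image of $f_2$ is
\[
(\gamma+q)_{(-1)}\bigl(J+\nu-\NO{\gamma\beta}+r\bigr)-\xi_{(-1)}q+k\partial\gamma+k\partial q .
\]
Here $\gamma_{(-1)}r=q_{(-1)}\NO{\gamma\beta}$, $q_{(-1)}r=r_{(-1)}q$ and $q_{(-1)}(J+\nu)=(J+\nu)_{(-1)}q+2\partial q$. So this image is the sum of $(J+\nu)\gamma-\NO{\gamma^2\beta}+k\partial\gamma$ and
\[
\bigl(J+\omega+(k+2)c\bigr)_{(-1)}q+(k+2)\partial q
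=\bigl((J+\omega)_{(-1)}\tilde\beta+(k+2)\partial\tilde\beta\bigr)\ee^{-c}=G^-\ee^{-c}.
\]
The last step uses $J+\omega=\tilde\alpha_2+\NO{\tilde\gamma\tilde\beta}$ and $(\NO{\tilde\gamma\tilde\beta})_{(-1)}\tilde\beta=\NO{\tilde\gamma\tilde\beta^2}-\partial\tilde\beta$.

Since $e_1,e_2,f_1,f_2$ generate $V^k(\g)$, the image lies in $\BP\otimes\Sg\otimes\Pi(0)$. Composing with $\BP\to\SBP$ gives $\Phi$.

\begin{thebibliography}{CFGR}

\bibitem[A]{A} D.~Adamovi\'c, \emph{Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}, Comm. Math. Phys. 366 (2019), 1025--1067.

\bibitem[ACG]{ACG} D.~Adamovi\'c, T.~Creutzig and N.~Genra, \emph{Relaxed and logarithmic modules of $\widehat{\mathfrak{sl}_3}$}, arXiv:2110.15203.

\bibitem[AKR]{AKR} D.~Adamovi\'c, K.~Kawasetsu and D.~Ridout, \emph{A realisation of the Bershadsky--Polyakov algebras and their relaxed modules}, arXiv:2007.00396.

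\bibitem[AD]{AD} T.~Arakawa and X.~Dai, \emph{A counterexample to classical freeness at a boundary admissible level}, arXiv:2612.24660.

\bibitem[ADS]{ADS} T.~Arakawa, X.~Dai and B.~Song, \emph{Faithful localization of vertex algebra modules}, arXiv:2610.34953.

\bibitem[BDT]{BDT} S.~Berman, C.~Dong and S.~Tan, \emph{Representations of a class of lattice type vertex algebras}, J. Pure Appl. Algebra 176 (2002), 27--47.

\bibitem[Bo]{Bo} L.~Borisov, \emph{Vertex algebras and mirror symmetry}, Comm. Math. Phys. 215 (2001), 517--557.

\bibitem[BN]{BN} D.~Butson and S.~Nair, \emph{Inverse Hamiltonian reduction for affine W-algebras in type A}, arXiv:2508.18248.

\bibitem[CFGR]{CFGR} T.~Creutzig, J.~Fasquel, N.~Genra and D.~Ridout, \emph{$\mathfrak{sl}_{2|1}$ minimal models I: classification of irreducible modules}, arXiv:2612.28584.

\bibitem[Fe1]{Fe1} Z.~Fehily, \emph{Subregular W-algebras of type A}, arXiv:2111.05536.

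\bibitem[Fe2]{Fe2} Z.~Fehily, \emph{Inverse reduction for hook-type W-algebras}, arXiv:2306.14673.

\bibitem[FS]{FS} B.~Feigin and A.~Semikhatov, \emph{$\mathcal W^{(2)}_n$ algebras}, Nuclear Phys. B 698 (2004), 409--449.

\bibitem[Fr]{Fr} E.~Frenkel, \emph{Wakimoto modules, opers and the center at the critical level}, Adv. Math. 195 (2005), 297--404.

\bibitem[FMS]{FMS} D.~Friedan, E.~Martinec and S.~Shenker, \emph{Conformal invariance, supersymmetry and string theory}, Nuclear Phys. B 271 (1986), 93--165.

\bibitem[Ge]{Ge} N.~Genra, \emph{Screening operators and parabolic inductions for affine $\mathcal W$-algebras}, Adv. Math. 369 (2020), 107179.

\bibitem[Ju]{Ju} T.~Juillard, \emph{A decomposition theorem for minimal W-algebras in type A}, arXiv:2611.13239.

\bibitem[MSV]{MSV} F.~Malikov, V.~Schechtman and A.~Vaintrob, \emph{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999), 439--473.

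\bibitem[Ma]{Ma} O.~Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Se]{Se} A.~Semikhatov, \emph{Inverting the Hamiltonian reduction in string theory}, arXiv:hep-th/9410109.

\end{thebibliography}

\end{document}
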